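\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Optimal gap constants for horoconvex domains]{Asymptotically optimal constants for the fundamental gap of horoconvex domains in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the fundamental gap of a horoconvex domain in $\mathbb H^n$ with diameter $D\ge4\ln n$ is comparable to $1/(nD^3)$, with absolute constants, and we find the optimal constants as $n\to\infty$. The gap is at least $1/\sqrt2-O(1/n)$ times that of the ball with the same first eigenvalue, and spindles attain this factor. The proof rests on an eigenvalue estimate for the conformal Laplacian on the sphere. We also show that the optimal upper bound for small diameters has order $D^{-10/3}$.
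\end{abstract}
\maketitle

\section{Introduction}

We write $\Gamma(\Omega)=\lambda_2(\Omega)-\lambda_1(\Omega)$ for the fundamental gap of the Dirichlet Laplacian on a bounded domain $\Omega$, and $D$ for the diameter of $\Omega$. Convexity forces $\Gamma\ge3\pi^2/D^2$ in $\mathbb R^n$ and $\mathbb S^n$ \cite{AC,SWW,HW,DSW}, but it gives no lower bound in terms of $D$ in $\mathbb H^n$ \cite{BCNSWW}.

For horoconvex domains in $\mathbb H^n$, Nguyen, Stancu and Wei \cite[Theorem 1.1]{NSW} proved that $\Gamma\le C(n)D^{-3}$ when $D\ge4\ln2$. They conjectured a lower bound $c(n,D)$, which Khan and Tuerkoen \cite{KT} established. Park \cite{Park} and, independently, Dai, Ennis, Nguyen and Wei \cite{DENW} then proved that $\Gamma\ge c(n)D^{-3}$ for $D\ge D(n)$. This leaves the problem of the optimal constant
\[
c_n=\liminf_{D\to\infty}\,D^3\inf\{\Gamma(\Omega):\Omega\subset\mathbb H^n\text{ horoconvex of diameter }D\}.
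\]
Park expressed $c_n$ through a nonlocal variational problem on the sphere, and showed that it is smaller than the value $32\pi^2/(n-1)$ given by balls. Apart from explicit bounds for $n=2,3$ in \cite{DENW}, the positivity of $c_n$ comes from compactness, which does not reveal its size. We determine $c_n$ to leading order, and we make the upper and the lower bound uniform in the dimension.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every $n\ge2$, every horoconvex domain $\Omega\subset\mathbb H^n$ with diameter $D\ge4\ln n$ satisfies
\[
\frac1{CnD^3}\le\Gamma(\Omega)\le\frac C{nD^3}.
\]
Moreover,
\[
\Big|c_n-\frac{16\sqrt2\,\pi^2}{n}\Big|\le\frac C{n^2}.
\]
\end{theorem}

Behind this theorem is a comparison with the ball $B_\Omega$ that has the same first eigenvalue as $\Omega$. Benguria and Linde \cite{BL} proved that $\Gamma(\Omega)\le\Gamma(B_\Omega)$ for every bounded domain in $\mathbb H^n$, and we reverse their inequality. The extremal example is the \emph{spindle} $S_D$, obtained by rotating a horocyclic arc about its chord of length $D$.

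\begin{theorem}\label{compare}
There is an absolute constant $C$ such that, for every $n\ge2$, every horoconvex domain $\Omega\subset\mathbb H^n$ with diameter $D\ge2\ln n+C$ satisfies
\[
\Big(\frac1{\sqrt2}-\frac Cn\Big)\Gamma(B_\Omega)\le\Gamma(\Omega)\le\Gamma(B_\Omega).
\]
The factor $1/\sqrt2$ is optimal: for every such $D$, the domain $\Omega=S_D$ satisfies $\Gamma(\Omega)\le(1/\sqrt2+C/n)\,\Gamma(B_\Omega)$.
\end{theorem}

We conjecture that, in every dimension, spindles minimize $\lambda_2$ among horoconvex domains with given $\lambda_1$. We do not prove this, and the exact value of $c_n$ remains open for each fixed $n$. The lower bound in Theorem~\ref{compare} has content only for large $n$, and for bounded $n$ the first part of Theorem~\ref{main} relies on \cite{NSW,Park,DENW}. An explicit lower bound for $c_n$, valid for $n\ge19$, is given in \eqref{explicit}.

The threshold on $D$ in Theorem~\ref{main} has the right order. Indeed, $\Gamma(B_R)\ge(n-1)/\sinh^2R$ by \cite[Section 2]{NSW}, so the upper bound fails for balls of diameter $2\ln n$ when $n$ is large. If constants may depend on $n$, the restriction on $D$ in \cite{NSW} can be removed, but the exponent has to change.

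\begin{theorem}\label{small}
Every horoconvex domain $\Omega\subset\mathbb H^n$, $n\ge2$, satisfies
\[
\Gamma(\Omega)\le C(n)\max\{D^{-3},D^{-10/3}\}.
\]
There are horoconvex domains with $D\to0$ and $\Gamma(\Omega)\ge c(n)D^{-10/3}$.
\end{theorem}

To prove Theorems~\ref{main} and~\ref{compare}, we associate to $\Omega$ a conformal metric on $\mathbb S^{n-1}$ with nonnegative Schouten tensor, see Section 2. In Section 3 we bound the ratio of the first two eigenvalues of its conformal Laplacian. In Section 4 we show that these eigenvalues determine $\lambda_1(\Omega)$ and $\lambda_2(\Omega)$ with an error smaller than the gap by a factor $1/n$. This local operator takes the place of the nonlocal one in \cite{Park,DENW}. Theorem~\ref{small} is proved in the Appendix.

\section{Basic Facts on Horoconvex Domains and a Schr\"odinger Equation}

Throughout, $d=n-1$, $b=d(d-2)/4$, and $g_0$ is the round metric on $\mathbb S^d$.

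\subsection{The profile of a horoconvex domain}

\begin{definition}
A \emph{horoconvex domain} is the nonempty interior of a compact intersection of closed horoballs.
\end{definition}

Let $r_0$ be the inradius of such a domain $\Omega$, and use polar coordinates $(r,\theta)$ about the center of an inball. Closed horoballs are the sets $\{Q_\xi\le c\}$, where $\xi\in\mathbb S^d$ and
\[
Q_\xi=\cosh r-(\theta\cdot\xi)\sinh r=e^{-r}+(1-\theta\cdot\xi)\sinh r .
\]
Put $c_\xi=\max_{\overline\Omega}Q_\xi\ge e^{r_0}$. Choose a closed set $\Xi\subset\mathbb S^d$ with $\overline\Omega=\bigcap_{\xi\in\Xi}\{Q_\xi\le c_\xi\}$, for instance $\Xi=\mathbb S^d$. The corresponding \emph{profile} of $\Omega$ is
\[
f(\theta)=\max_{\xi\in\Xi}\frac{1-\theta\cdot\xi}{c_\xi}.
\]
Balls have constant profile. For the spindle, let $\theta'$ be the component of $\theta$ orthogonal to the axis and let $\Xi$ be the equator. Then
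\begin{equation}\label{spindle}
S_D=\{\cosh r+|\theta'|\sinh r<\cosh(D/2)\},\qquad f=\frac{1+|\theta'|}{\cosh(D/2)}.
\end{equation}
The first estimate below is a form of the Borisenko--Miquel bound \cite{BM}. Envelopes like $f$ also appear in \cite{Park,DENW}.

\begin{lemma}\label{geometry}
We have $\ln\cosh(D/2)\le r_0\le D/2$, $e^{-r_0}\le f\le2e^{-r_0}$ and $|\nabla f|\le f$. With $\delta=e^{-2r_0}$,
\begin{equation}\label{sandwich}
\{f\sinh r<1-\delta\}\subset\Omega\subset\{(1-\delta)fe^r<2\}.
\end{equation}
\end{lemma}

\begin{proof}
Every boundary point satisfies $Q_\xi=c_\xi$ for some $\xi\in\Xi$. At a point $(r_0,\theta)$ where the inball touches $\partial\Omega$, this forces $\xi=-\theta$ and $c_\xi=e^{r_0}$. These $\xi$ do not lie in an open hemisphere, since otherwise the inball could be moved and enlarged. So every $\theta$ has $\theta\cdot\xi\le0$ for one of them. Hence $\cosh r\le e^{r_0}$ on $\Omega$ and $f\ge e^{-r_0}$. The bound $c_\xi\ge e^{r_0}$ gives $f\le2e^{-r_0}$ and $|\nabla f|\le e^{-r_0}$.

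Points with $r<r_0$ belong to $\Omega$ and satisfy $fe^r<2$. For $r\ge r_0$, the inclusions follow from
\[
\tfrac12(1-\delta)fe^r\le f\sinh r\le\max_{\xi\in\Xi}Q_\xi/c_\xi\le f\sinh r+\delta.\qedhere
\]
\end{proof}

Call a positive continuous function on $\mathbb S^d$ \emph{admissible} if it is touched from below at each point by a function $\ell(\theta)=p_0-p\cdot\theta$ with $p_0\ge|p|$. Profiles are admissible. The class is a rotation invariant convex cone that contains the positive constants and is closed under uniform convergence to positive functions. By convolution on $SO(n)$, every admissible function is therefore a uniform limit of smooth admissible ones.

For $d\ge3$ and smooth $f$, the Schouten tensor of $f^{-2}g_0$ is
\[
\frac{g_0}2+\frac{\nabla^2f}f-\frac{|\nabla f|^2}{2f^2}\,g_0 .
\]
For $f=\ell$ this equals $(p_0^2-|p|^2)g_0/(2\ell^2)$. Thus \emph{$f^{-2}g_0$ has nonnegative Schouten tensor when $f$ is smooth and admissible}. Related links between horoconvexity and the Schouten tensor are developed in \cite{EGM,ACW}.

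\subsection{The radial equation}

For $\nu>0$, let $\kappa=\kappa(\nu)$ be the first eigenvalue of
\[
-K''+\nu e^{-2t}K=\kappa K\quad\text{on }(-\infty,0),\qquad K(0)=0.
\]
The first eigenfunction $K$ decays faster than any exponential at $-\infty$. We normalize it so that $\chi_0=e^{-t}K$ has $\int\chi_0^2=1$.

\begin{lemma}\label{ode}
\begin{enumerate}
\item The function $\kappa$ is strictly increasing and concave. The function $k(s)=\kappa(e^{-2s})$ is convex, and $k(s)\sim\pi^2s^{-2}$, $k'(s)\sim-2\pi^2s^{-3}$ as $s\to\infty$.
\item If $\kappa\le1$, then $\int\chi_0'^2\le2$.
\item If $\kappa\le1$, $\varphi(0)=0$ and $\int e^{-2t}K\varphi=0$, then
\[
\int(\varphi'^2-\kappa\varphi^2)\ge-\frac\nu{10}\int e^{-2t}\varphi^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from the Rayleigh quotient. Next, $k(s)$ is the first Dirichlet eigenvalue of $-\partial_x^2+e^{-2x}$ on $(-\infty,s)$. It is convex in $s$ because, for a convex potential, the first Dirichlet eigenvalue is convex along Minkowski combinations of convex sets \cite[Theorem 6.2]{BrL}. After rescaling, $s^2k(s)$ is the first eigenvalue of $-\partial_x^2+s^2e^{-2sx}$ on $(-\infty,1)$, which tends to $\pi^2$. Convexity allows us to differentiate this asymptotic relation.

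(2) Multiplying the equation by $e^{-2t}K$ gives $\int\chi_0'^2+\nu\int e^{-2t}\chi_0^2=1+\kappa$.

(3) Extend $K$ to $\mathbb R$ as a solution. Its first positive zero is at least $\pi$, by Sturm comparison. The function $K(t+\frac12\ln10)$ solves the equation with $\nu/10$ in place of $\nu$ and has exactly one zero in $(-\infty,0]$. Hence the form
\[
q(\varphi)=\int\varphi'^2+\Big(\frac\nu{10}e^{-2t}-\kappa\Big)\varphi^2
\]
has index one. Since $q(K,\varphi)=-\frac{9\nu}{10}\int e^{-2t}K\varphi$, we have $q(K)<0$, and so $q\ge0$ on the $q$-orthogonal complement of $K$.
\end{proof}

\section{Eigenvalue Ratio Bound for the Conformal Laplacian}

Let $d\ge3$, and let $\nu_1(f)<\nu_2(f)$ be the first two eigenvalues of
\begin{equation}\label{yamabe}
-\Delta_{g_0}\psi+b\psi=\nu f^{-2}\psi\quad\text{on }\mathbb S^d.
\end{equation}
For smooth $f$ these are the eigenvalues of the conformal Laplacian of $f^{-2}g_0$. They increase with $f$ and satisfy $\nu_j(cf)=c^2\nu_j(f)$, so they are continuous under uniform convergence. Also $\nu_1(1)=b$ and $\nu_2(1)=b+d$.

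\begin{prop}\label{ratio}
Every admissible $f$ satisfies
\[
\frac{\nu_2(f)}{\nu_1(f)}\ge1+\frac2d\sqrt{2-\frac2d}.
\]
For $f=1+|\theta'|$, the ratio equals $1+2\sqrt2/d+O(d^{-2})$.
\end{prop}

For the inequality we may assume that $f$ is smooth. Let $\psi_1>0$ and $\psi_2$ be eigenfunctions, and set $g=\psi_1^{4/(d-2)}g_0$. In the rest of this section, derivatives and norms refer to $g$ unless otherwise marked. Let $A$ be the Schouten tensor of $g$ and $J=\operatorname{tr}A$, so that $\Ric=(d-2)A+Jg$.

The conformal Laplacian of $g$ is $-\Delta+\frac{d-2}2J$. Its conformal covariance, applied to $1$ and to $w=\psi_2/\psi_1$, gives
\begin{equation}\label{ground}
Jg=\frac{2\nu_1}{d-2}f^{-2}g_0,\qquad-\Delta w=\Lambda Jw,\qquad\Lambda=\frac{d-2}2\Big(\frac{\nu_2}{\nu_1}-1\Big).
\end{equation}
In particular $J>0$, and the metric $Jg$ has nonnegative Schouten tensor. By the transformation law for the Schouten tensor, this means that
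\begin{equation}\label{hessJ}
\nabla^2J\le2JA+\frac{3\,\nabla J\otimes\nabla J}{2J}-\frac{|\nabla J|^2}{4J}\,g.
\end{equation}

We first show that $A$ is positive. We use the continuity method, as in \cite{SWYY}, and the device of rotating an eigenvector from the tensor maximum principle of \cite{An}.

\begin{lemma}\label{schouten}
The smallest eigenvalue $a$ of $A$ is positive and satisfies, in the sense of distributions,
\[
\Delta a\le2Ja+da^2-|A|^2-\frac{|\nabla J|^2}{4J}+\frac{2|\nabla a|^2}{da}.
\]
\end{lemma}

\begin{proof}
Since $g$ is conformally flat, $A$ is a Codazzi tensor and $\operatorname{div}A=\nabla J$. In an orthonormal eigenbasis of $A$, with eigenvalues $a=a_1\le\dots\le a_d$, the sectional curvatures are $a_i+a_j$. The Simons identity for Codazzi tensors therefore reads
\[
(\Delta A)_{11}=J_{11}+\sum_j(a_1+a_j)(a_1-a_j)=J_{11}+da^2-|A|^2 .
\]
Fix a point. Take normal coordinates $x_j$ there, and extend the eigenbasis $e_j$ by radial parallel transport. For a constant $y$, let $e$ be the unit vector field in the direction of $e_1+y\sum_{j\ge2}x_je_j$, and put $\bar a=A(e,e)$. Then $\bar a\ge a$, with equality at the point. There $\nabla_1\bar a=\nabla_1A_{11}$ and
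\begin{align*}
\Delta\bar a&=(\Delta A)_{11}+4y\sum_{j\ge2}\nabla_jA_{1j}+2y^2\sum_{j\ge2}(a_j-a)\\
&=(\Delta A)_{11}+4y(J_1-\nabla_1\bar a)+2y^2(J-da).
\end{align*}
Choose $y=-J_1/J$ and use \eqref{hessJ}. The terms in $J_1^2/J$ have total coefficient $\frac32-4+2<0$, so
\begin{equation}\label{barrier}
\Delta\bar a\le2Ja+da^2-|A|^2-\frac{|\nabla J|^2}{4J}+4\frac{J_1}J\nabla_1\bar a-2da\frac{J_1^2}{J^2}.
\end{equation}

Now apply the construction to the admissible functions $1-\tau+\tau f$, $0\le\tau\le1$. With $\psi_1$ normalized, $A$ depends continuously on $\tau$, and it is positive at $\tau=0$. Suppose that $\min a=0$ for some $\tau$. At a minimum point, $\nabla\bar a=0$ and $\Delta\bar a\ge0$, whereas \eqref{barrier} gives $\Delta\bar a\le-|A|^2\le-J^2/d<0$. Hence $a>0$ for all $\tau$.

The last two terms of \eqref{barrier} are then at most $2|\nabla\bar a|^2/(da)$. The function $a$ is semiconcave, being locally the minimum of a compact family of smooth functions. So it is twice differentiable almost everywhere, and the singular part of $\Delta a$ is nonpositive. At points of twice differentiability, $\nabla a=\nabla\bar a$ and $\Delta a\le\Delta\bar a$. The inequality follows.
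\end{proof}

The Ricci curvature alone would give only the factor $1/2$ in Theorem~\ref{compare}. To reach $1/\sqrt2$ we also use the Hessian term in Bochner's formula, through a Hardy inequality built from a power of $a$. The general idea of replacing a Ricci bound by the positivity of a Schr\"odinger operator is found in \cite{ER}.

\begin{proof}[Proof of Proposition~\ref{ratio}]
Put $\alpha=1-2/d$ and $x=da/J\in(0,1]$. The metric $\tilde g=J^{2/d}g$ has volume form $d\tilde V=J\,dV$, and
\[
J^{2/d}\tilde\Delta=\Delta+\alpha\nabla\ln J\cdot\nabla .
\]
The Ricci tensor of $e^{2\tau\omega}g$ is a quadratic polynomial in $\tau$ with leading coefficient $(d-2)(\nabla\omega\otimes\nabla\omega-|\nabla\omega|^2g)\le0$, so it is concave in $\tau$. Take $e^{2\omega}=J$ and $\tau=2/d$. Since $Jg$ has nonnegative Ricci curvature, we get
\begin{equation}\label{ricci}
\widetilde{\Ric}\ge\alpha\Ric\ge\alpha J^\alpha(1+\alpha x)\,\tilde g.
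\end{equation}

Define $\mu\in(0,\frac12)$ by $1-2\mu=(1+\alpha)^{-1/2}$. Let $m=\alpha\mu(d-1)/d$ and $\zeta=a^m$. Lemma~\ref{schouten} gives
\[
\frac{aJ^{2/d}}{m\zeta}\,\tilde\Delta\zeta\le2Ja+da^2-|A|^2+\Big[-\frac{|\nabla J|^2}{4J}+\alpha\frac{\nabla J\cdot\nabla a}J-(\alpha-m)\frac{|\nabla a|^2}a\Big].
\]
The bracket is at most $\big(\alpha^2/J-(\alpha-m)/a\big)|\nabla a|^2$. This is nonpositive, because $a\le J/d$ and $\alpha^2/d+m\le\alpha$. Also $|A|^2\ge a^2+(J-a)^2/(d-1)$, so that
\[
|A|^2-da^2-2Ja\ge\frac{J^2}{d-1}(1-2x-\alpha x^2).
\]
Therefore
\[
-\tilde\Delta\zeta\ge\alpha\mu J^\alpha\Big(\frac1x-2-\alpha x\Big)\zeta .
\]
For a Lipschitz function $z$ we test this against $z^2/\zeta$. Since $\langle\tilde\nabla\zeta,\tilde\nabla(z^2/\zeta)\rangle_{\tilde g}\le|\tilde\nabla z|_{\tilde g}^2$, we obtain
\begin{equation}\label{hardy}
\int|\tilde\nabla z|_{\tilde g}^2\,d\tilde V\ge\alpha\mu\int J^\alpha\Big(\frac1x-2-\alpha x\Big)z^2\,d\tilde V .
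\end{equation}

By \eqref{ground}, $\int w\,d\tilde V=0$, so there is a smooth $h$ with $-\tilde\Delta h=w$. Let $z=|\tilde\nabla h|_{\tilde g}$. Bochner's formula, Kato's inequality, \eqref{ricci} and \eqref{hardy} give
\begin{align*}
\int w^2\,d\tilde V&=\int\Big(|\tilde\nabla^2h|_{\tilde g}^2+\widetilde{\Ric}(\tilde\nabla h,\tilde\nabla h)\Big)d\tilde V\\
&\ge\alpha\int J^\alpha\Big(1-2\mu+\frac\mu x+(1-\mu)\alpha x\Big)z^2\,d\tilde V .
\end{align*}
The last parenthesis is at least $1-2\mu+2\sqrt{\alpha\mu(1-\mu)}=\sqrt{1+\alpha}$. On the other hand, $J^{-\alpha}|\tilde\nabla w|_{\tilde g}^2\,d\tilde V=|\nabla w|^2\,dV$, and $\int|\nabla w|^2dV=\Lambda\int w^2d\tilde V$ by \eqref{ground}. The Cauchy--Schwarz inequality yields
\[
\Big(\int w^2\,d\tilde V\Big)^2=\Big(\int\langle\tilde\nabla w,\tilde\nabla h\rangle_{\tilde g}\,d\tilde V\Big)^2\le\Lambda\int w^2\,d\tilde V\int J^\alpha z^2\,d\tilde V .
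\]
Hence $\Lambda\ge\alpha\sqrt{1+\alpha}$, which is the stated inequality.

Finally, let $f=1+|\theta'|$. In Mercator coordinates $|\theta'|=1/\cosh t$, and $f^{-2}g_0$ is $\frac14\cosh^{-4}(t/2)$ times the product metric on $\mathbb R\times\mathbb S^{d-1}$. With $\beta=(d-2)/2$, equation \eqref{yamabe} for rotationally symmetric functions becomes
\[
-\psi''+\beta^2\psi=\frac\nu4\cosh^{-4}(t/2)\,\psi .
\]
We have $1-t^2/2\le\cosh^{-4}(t/2)\le\cosh^{-2}(t/\sqrt2)$. With the larger weight, $\cosh^{-\sqrt2\beta}(t/\sqrt2)$ is a positive eigenfunction, and so $\nu_1/4\ge\beta^2+\beta/\sqrt2$. The odd test function $t\exp(-\beta t^2/\sqrt8)$ and the smaller weight give, for large $d$,
\[
\frac{\nu_2}4\le\frac{\beta^2+3\beta/\sqrt8}{1-3/(\sqrt8\beta)}=\beta^2+\frac{3\beta}{\sqrt2}+O(1).
\]
Thus $\nu_2/\nu_1\le1+2\sqrt2/d+O(d^{-2})$, which matches the lower bound.
\end{proof}

\section{Large horoconvex domains in $\mathbb H^n$}

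We now transfer Proposition~\ref{ratio} to $\Omega$. In this section, implied constants are absolute and $\nabla$ is the round gradient in $\theta$.

\begin{prop}\label{reduce}
There is an absolute constant $C_0>0$ with the following property. Let $n\ge19$, and let $\Omega\subset\mathbb H^n$ be horoconvex with profile $f$ and inradius $r_0\ge\ln n+C_0$. Then for $j=1,2$ we have $\lambda_j(\Omega)=d^2/4+\kappa(\tilde\nu_j)$, where, with $\delta=e^{-2r_0}$,
\[
(1-\delta)^2\Big(1-\frac4b\Big)\le\frac{\tilde\nu_j}{\nu_j(f)}\le(1-\delta)^{-2}\Big(1+\frac4b\Big).
\]
\end{prop}

\begin{proof}
By \eqref{sandwich}, domain monotonicity and the scaling of $\nu_j$, it suffices to prove that
\begin{align}
\lambda_j(\{fe^r<2\})&\ge d^2/4+\kappa\big((1-4/b)\nu_j(f)\big),\label{lower}\\
\lambda_j(\{f\sinh r<1\})&\le d^2/4+\kappa\big((1+4/b)\nu_j(f)\big),\label{upper}
\end{align}
where $f$ now denotes the profile multiplied by $1-\delta$ or by $(1-\delta)^{-1}$, respectively. We still have $|\nabla f|\le f$ and $\max f\le2\min f$. Since $\nu_j\le(b+d)\max f^2=O(e^{-2C_0})$, we can fix $C_0$ so that both values of $\kappa$ are at most $1$.

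Writing $\psi=f\phi$, we see that $\nu_j$ is the $j$-th eigenvalue on $L^2(\mathbb S^d)$ of the form
\[
P[\phi]=\int_{\mathbb S^d}|\nabla(f\phi)|^2+bf^2\phi^2 .
\]
For $u=\varphi\sinh^{-d/2}r$ we have $\int u^2=\|\varphi\|^2:=\iint\varphi^2\,dr\,d\theta$ and
\[
\mathcal Q[\varphi]:=\int\Big(|\operatorname{grad}u|^2-\frac{d^2}4u^2\Big)=\iint\Big(\varphi_r^2+\frac{|\nabla\varphi|^2+b\varphi^2}{\sinh^2r}\Big)dr\,d\theta .
\]

\emph{Proof of \eqref{lower}.} Take $K,\chi_0,\kappa$ for $\nu=(1-4/b)\nu_j$. By density, we may assume that $u$ is smooth, compactly supported and zero near the origin. Use the coordinate $t=r+\ln(f/2)$, extend $\varphi$ by zero to all $t<0$, and put $\chi=e^{-t}\varphi$. Since $\sinh^{-2}r\ge4e^{-2r}=f^2e^{-2t}$, the chain rule gives
\[
\mathcal Q[\varphi]\ge\iint\big(\varphi_t^2+|\nabla(f\chi)+\chi_t\nabla f|^2+bf^2\chi^2\big)\,dt\,d\theta .
\]
For each $\theta$, write $\chi=\phi(\theta)\chi_0+\chi^\perp$ with $\int\chi^\perp\chi_0\,dt=0$, and let $N^2=\int(\chi^\perp)^2dt$. The equation for $K$ and Lemma~\ref{ode}(3) give
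\[
\int(\varphi_t^2-\kappa\varphi^2)\,dt\ge-\nu\phi^2-\frac\nu{10}N^2 .
\]
Let $\sigma=\int\chi_t\chi_0\,dt=-\int\chi^\perp\chi_0'\,dt$. Then $\sigma^2\le2N^2$ by Lemma~\ref{ode}(2). Projecting onto $\chi_0$, we get
\begin{align*}
\int|\nabla(f\chi)+\chi_t\nabla f|^2dt&\ge|\nabla(f\phi)+\sigma\nabla f|^2\\
&\ge\Big(1-\frac4b\Big)|\nabla(f\phi)|^2-\frac b2f^2N^2 .
\end{align*}
Altogether,
\[
\mathcal Q[\varphi]-\kappa\|\varphi\|^2\ge\Big(1-\frac4b\Big)\Big(P[\phi]-\nu_j\int\phi^2\Big)+\int\Big(\frac b2f^2-\frac\nu{10}\Big)N^2 .
\]
As $d\ge18$, we have $\nu\le4(b+d)\min f^2\le5b\min f^2$, so the last term is nonnegative. The other term is nonnegative under $j-1$ linear conditions on $\phi$. The min-max principle gives \eqref{lower}.

\emph{Proof of \eqref{upper}.} Now take $\nu=(1+4/b)\nu_j$ and $t=\ln(f\sinh r)\in(-\infty,0)$. Then $dr=\tanh r\,dt$ and, again with $\chi=e^{-t}\varphi$,
\[
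\mathcal Q[\varphi]\le\iint\big(\coth r\,\varphi_t^2+|\nabla(f\chi)+\chi_t\nabla f|^2+bf^2\chi^2\big)\,dt\,d\theta .
\]
Moreover, $\coth r\le1+\frac12f^2e^{-2t}$ and $\tanh r\ge1-\frac12f^2e^{-2t}$. Test with $\varphi=K(t)\phi(\theta)$, where $\phi$ is in the span of the first $j$ eigenfunctions of $P$. Since $\int\chi_0\chi_0'=0$ and $e^{-t}K'=\chi_0'+\chi_0$, we find with $I=\int\chi_0'^2\le2$ that
\begin{align*}
\mathcal Q[\varphi]-\kappa\|\varphi\|^2&\le P[\phi]-\nu\int\phi^2+\int\Big(I|\nabla f|^2+\frac{I+1+\kappa}2f^2\Big)\phi^2\\
&\le\Big(1+\frac4b\Big)P[\phi]-\nu\int\phi^2\le0 .
\end{align*}
This proves \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
The upper bound is \cite{BL}. By enlarging $C$, we may assume that $n$ is large and, by Lemma~\ref{geometry}, that $r_0\ge\ln n+C_0$. The radius of $B_\Omega$ is at least $r_0$, so Proposition~\ref{reduce} applies to both $\Omega$ and $B_\Omega$, with $\delta\le n^{-2}$. The two domains have the same $\tilde\nu_1$. Let $q_\Omega$ and $q_B$ be their ratios $\tilde\nu_2/\tilde\nu_1$. Then $q_\Omega\le q_B$ by \cite{BL}. Proposition~\ref{ratio} and $\nu_2(1)/\nu_1(1)=1+4/(d-2)$ give
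\begin{equation}\label{q}
q_\Omega\ge1+\frac{2\sqrt2}n-O(n^{-2}),\qquad q_B=1+\frac4n+O(n^{-2}).
\end{equation}
For $\Omega=S_D$, \eqref{spindle} and Proposition~\ref{ratio} give $q_\Omega=1+2\sqrt2/n+O(n^{-2})$. Since $\kappa$ is concave in $\nu$ and convex in $\ln\nu$,
\[
\frac{q_\Omega-1}{q_B-1}\le\frac{\Gamma(\Omega)}{\Gamma(B_\Omega)}\le\frac{\ln q_\Omega}{\ln q_B}.
\]
Both remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $n\ge n_0$, a large absolute constant. For $D\ge4\ln n$ the preceding proof applies. Lemma~\ref{geometry} gives $-\frac12\ln\tilde\nu_j=D/2-\ln n+O(1)$. By the mean value theorem and Lemma~\ref{ode}(1),
\begin{equation}\label{formula}
\Gamma(\Omega)=(1+o(1))\,\frac{8\pi^2\ln q_\Omega}{(D-2\ln n)^3}.
\end{equation}
Here $o(1)\to0$ as $D\to\infty$, uniformly in $n$ and $\Omega$, because $D-2\ln n\ge D/2$. By \eqref{q}, $\ln q_\Omega$ lies between $2\sqrt2/n-O(n^{-2})$ and $4/n+O(n^{-2})$, and spindles attain the lower value. This proves both assertions for $n\ge n_0$.

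For the finitely many $n<n_0$, we only need $D^3\Gamma$ to be bounded above and away from zero for $D\ge4\ln2$. The upper bound is \cite[Theorem 1.1]{NSW}, and the lower bound for $D\ge D(n)$ is \cite[Theorem 1]{DENW} or \cite[Theorem 1.1]{Park}. The remaining domains have bounded diameter and inradius at least $\ln2$. Up to isometry they form a compact family of convex bodies, on which $\Gamma$ is continuous and positive.
\end{proof}

For any fixed $n\ge19$, formula \eqref{formula} also holds as $D\to\infty$, and then $\delta\to0$. Propositions~\ref{ratio} and~\ref{reduce} thus give the explicit positive bound
\begin{equation}\label{explicit}
c_n\ge8\pi^2\ln\Big[\Big(1+\frac2d\sqrt{2-\frac2d}\,\Big)\frac{b-4}{b+4}\Big].
\end{equation}

\section*{Appendix: Small horoconvex domains}

Here we prove Theorem~\ref{small}, with constants depending on $n$. We work in the upper half-space $\{(z,y):z\in\mathbb R^d,\ y>0\}$, where horoconvex domains are convex in the Euclidean sense.

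\subsection*{The upper bound}
By \cite{NSW} we may assume that $D\le4\ln2$. Lemma~\ref{geometry} gives $r_0\ge cD^2$, hence $\lambda_2\le CD^{-4}$. So it is enough to treat small $D$. Arrange that $(0,1)\in\Omega$, fix a Euclidean diameter of $\Omega$, and put $L=D^{5/3}$.

Choose functions $\zeta_i$, supported in slabs of width $L$ perpendicular to this diameter, with $\sum\zeta_i^2=1$ and $\sum|\nabla\zeta_i|^2\le CL^{-2}$. The normalized first eigenfunction $u_1$ satisfies
\[
\sum_i\int|\nabla(\zeta_iu_1)|^2=\lambda_1+\int\sum_i|\nabla\zeta_i|^2u_1^2 .
\]
So some $v=\zeta_iu_1\ne0$ has Rayleigh quotient at most $\lambda_1+CL^{-2}$.

One endpoint of the diameter is at distance at least $cD$ from the slab supporting $v$. The Euclidean homothety about this endpoint with ratio $1-CL/D$, for a suitable $C$, maps $\Omega$ into itself and moves the slab off itself. On $\Omega$ it changes the hyperbolic metric by a factor $1+O(L/D)$. Using $v$ and its image as test functions, we get $\lambda_2\le(1+CL/D)(\lambda_1+CL^{-2})$. Hence
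\[
\Gamma\le C(LD^{-5}+L^{-2})\le CD^{-10/3}.
\]

\subsection*{Sharpness}
We use the thin-domain method of \cite{FS}. Let $\varrho=\frac12+2\varepsilon^2$ with $\varepsilon$ small. Intersect the horoball $\{y>1\}$ with all Euclidean balls of radius $\varrho$ centered at points $(z_0,\varrho)$ with $|z_0|=\varepsilon$. The result is horoconvex and has diameter $D\asymp\varepsilon$. With $t=\ln y$, it is
\[
\{|z|<\varepsilon,\ 0<t<H(|z|)\},\qquad H(s)=\ln\Big(\varrho+\sqrt{\varrho^2-(s+\varepsilon)^2}\Big).
\]
On $[0,\varepsilon]$ the function $H$ is concave, with $H(0)\asymp\varepsilon^2$, $-H'\asymp\varepsilon$ and $|H''|\le C$. So $W=\pi^2/H^2$ is convex, $W(0)\asymp\varepsilon^{-4}$ and $\gamma:=W'(0)\asymp\varepsilon^{-5}$. Moreover $W(s)\ge W(0)+\gamma s$, with an excess of at most $C\varepsilon^{-6}s^2$ for $s\le\varepsilon/2$.

Under the substitution $u=y^{d/2}\varphi$, the form of $-\Delta-d^2/4$ becomes
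\[
\mathcal Q[\varphi]=\iint(\varphi_t^2+e^{2t}|\nabla_z\varphi|^2)\,dt\,dz .
\]
Let $\eta=\sqrt{2/H}\sin(\pi t/H)$, so that $\int|\nabla_z\eta|^2dt\le C\varepsilon^2W$. Let $E_1<E_2$ be the first two eigenvalues of $-\Delta+|z|$ on $\mathbb R^d$.

Write $\varphi=\phi(z)\eta+\varphi^\perp$ with $\int\varphi^\perp\eta\,dt=0$, and let $N^2=\int(\varphi^\perp)^2dt$. Then
\[
\int\varphi_t^2\,dt\ge W\phi^2+4WN^2,\qquad\nabla\phi=\int\eta\nabla_z\varphi\,dt+\int\varphi^\perp\nabla_z\eta\,dt .
\]
For small $\varepsilon$ it follows that
\[
\mathcal Q[\varphi]\ge\int\big((1-\varepsilon)|\nabla\phi|^2+W\phi^2+3WN^2\big)\,dz .
\]
Since $\gamma^{2/3}=o(W(0))$, the min-max principle gives
\[
\lambda_2-d^2/4\ge W(0)+(1-\varepsilon)E_2\gamma^{2/3}.
\]
In the other direction, test with $\phi_0(\gamma^{1/3}z)\eta$, where $\phi_0\in C_c^\infty(\mathbb R^d)$ has Rayleigh quotient close to $E_1$. The errors are $O(\varepsilon^{-8/3})=o(\gamma^{2/3})$, so
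\[
\lambda_1-d^2/4\le W(0)+(E_1+o(1))\gamma^{2/3}.
\]
Therefore $\Gamma\ge(E_2-E_1-o(1))\gamma^{2/3}\ge cD^{-10/3}$. \qed

\end{document}
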